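\documentclass{amsart}
\usepackage{amssymb, enumitem}

\setenumerate[1]{label=(\roman{enumi})}

\newcommand{\mv}[1]{\mathbf{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Fcal{\mathcal{F}}
\def\Tcal{\mathcal{T}}
\def\d{\mathrm{d}}

\title[A pathwise proof of state space collapse]{A pathwise proof of state space collapse\\ for critical multistage epidemics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We consider the multistage epidemic of Antal and Krapivsky in the critical regime, where Simatos obtained a diffusion approximation driven by a single Brownian motion. We give a short proof of this approximation in which the only weak convergence result used is Donsker's theorem for the Poisson process. Convergence is then established along a fixed sample path, by the theorems of Arzel\`a--Ascoli and Picard--Lindel\"of. The same argument gives uniform convergence on the whole half-line, and thus convergence of the outbreak size, under a condition on the initial state that is shown to be necessary.
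\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{A multistage model}

Antal and Krapivsky~\cite{AK} introduced an extension of the SIR epidemic in which the disease has $K \geq 1$ stages. The population has fixed size $n$. An individual in stage $k \in \{1, \ldots, K\}$ moves on to stage $k+1$ at a rate close to one. Also at a rate close to one, it contacts an individual chosen uniformly at random, who enters stage $k$ if still susceptible. Susceptible individuals are counted as being in stage $0$, and removed ones as being in stage $K+1$.

\subsection*{Scaling limits}

For $K = 1$, the critical behavior is known from the work of von Bahr and Martin-L\"of~\cite{BM}, Martin-L\"of~\cite{ML}, Aldous~\cite{Aldous} and Dolgoarshinnykh and Lalley~\cite{DL}. The general case is due to Simatos~\cite{Simatos}. He proved that on the time scale $n^{1/(K+2)}$, with stage $k$ measured in units of $n^{k/(K+2)}$, the epidemic converges to a diffusion in which only the first stage carries noise. This is the state space collapse of the title. He also studied the limit of the outbreak size.

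The proof in~\cite{Simatos}, which is the only one that we know of, has three parts. Uniqueness for the limiting stochastic differential equation (SDE) comes from localization and a change of drift. Tightness comes from a stopping time criterion and moment bounds up to order four. Accumulation points are identified by a limit theorem for semimartingales. The outbreak size then requires a separate study of hitting times, with couplings to branching processes and a new time change for each later stage. One could replace the second and third parts by a general diffusion approximation theorem such as~\cite[Theorem~7.4.1]{EK}. This would only move them inside the quoted result, and would settle neither uniqueness nor the outbreak size.

\subsection*{Presentation and discussion of the proof}

The proof given here needs no moment bound, no tightness criterion, no martingale problem and no comparison process. We drive the epidemic by Poisson processes and apply Donsker's theorem to them. Along almost every sample path, the rescaled epidemic then solves, up to a vanishing error, the equation
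\begin{equation} \label{eq:intro}
x(t) = a + \int_0^t b(x(u)) \, \d u + W\left( \int_0^t x_1(u) \, \d u \right) e_1,
\end{equation}
where $b$ is a polynomial vector field and $W$ is a Brownian path. Two observations do the rest.

First, because of the collapse, the noise in~\eqref{eq:intro} is read on a single clock, namely $\int_0^t x_1$. When this clock is taken as the time variable, the whole $(K+2)$-dimensional system becomes an ordinary differential equation (ODE) with a locally Lipschitz right-hand side. This gives uniqueness path by path, and convergence follows from the Arzel\`a--Ascoli theorem.

Second, the error in~\eqref{eq:intro} is small for as long as the integrals $\int_0^t x_k$, $1 \leq k \leq K$, remain bounded, however large $t$ may be. These integrals converge as $t \to \infty$, so the same estimate also controls the outbreak size.

The tools are classical. The Poisson representation is due to Kurtz~\cite{Kurtz}, and inverting the clock is Lamperti's transformation~\cite{Lamperti}. For $K = 1$ it leads to the Brownian motion with parabolic drift of~\cite{Aldous, ML}, and it was applied to the limiting SDE in~\cite[Section~5]{DL} and by Clancy~\cite{Clancy}. The idea of deducing limit theorems from the continuity of a time change goes back at least to Helland~\cite{Helland}, see also~\cite[Chapter~6]{EK}. The closest in method to the present paper are Caballero, P\'erez Garmendia and Uribe Bravo~\cite{CPU13, CPU17}. They obtain scaling limits of branching processes from pathwise uniqueness for time-change equations, and we follow their scheme, including the way a solution is prevented from leaving zero. Their results concern affine equations and, in several dimensions, rest on monotonicity. They do not cover the competition terms $-x_0 x_k$ that appear in $b$, and they are not used below.

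\subsection*{Organization of the paper}

Section~\ref{sec:results} defines the model and states the results. Section~\ref{sec:SDE} studies~\eqref{eq:intro} and relates it to the limiting SDE. The diffusion approximation is proved in Section~\ref{sec:scaling}, and the convergence of the outbreak size in Section~\ref{sec:outbreak}. Section~\ref{sec:other} deals with degenerate initial states and with the two other regimes of~\cite{Simatos}.

\section{Main results} \label{sec:results}

\subsection{Notation}

Vectors of $\R^{K+2}$ are indexed by $\{0, \ldots, K+1\}$, the canonical basis is $(e_0, \ldots, e_{K+1})$, and $|\cdot|$ is the Euclidean norm. We write $f(\infty)$ for the limit of $f$ at infinity. The letter $W$ denotes a Brownian motion of variance $2$, so that $W/\sqrt{2}$ is standard. Throughout,
\[ m = n^{1/(K+2)}. \]

\subsection{Model and main results}

For each $n$, let $\mv{a}_n = (a_{n,0}, \ldots, a_{n,K+1})$ be the Markov process on $\{z \in \N^{K+2} : z_0 + \cdots + z_{K+1} = n\}$ with transitions
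\[ z \longrightarrow \begin{cases}
z - e_0 + e_k & \text{at rate } (1+\varepsilon_{n,k}) z_k z_0 / n, \\
z - e_k + e_{k+1} & \text{at rate } (1+\delta_{n,k}) z_k,
\end{cases} \qquad k = 1, \ldots, K, \]
where $\varepsilon_{n,k}, \delta_{n,k} > -1$. The rescaled process $\mv{A}_n$ has coordinates
\[ A_{n,0}(t) = \frac{n - a_{n,0}(mt)}{m^{K+1}} \quad \text{and} \quad A_{n,k}(t) = \frac{a_{n,k}(mt)}{m^k}, \quad k = 1, \ldots, K+1. \]
We assume that, as $n \to \infty$ and for $k = 1, \ldots, K$,
\begin{equation} \label{eq:assumptions}
\varepsilon_{n,k}, \delta_{n,k} \to 0, \qquad m (\varepsilon_{n,k} - \delta_{n,k}) \to \gamma_k \in \R, \qquad \mv{A}_n(0) \to a \in [0,\infty)^{K+2}.
\end{equation}
Define $b : \R^{K+2} \to \R^{K+2}$ by
\[ \left\{ \begin{array}{l}
b_0(x) = b_{K+1}(x) = x_K, \\
b_1(x) = (\gamma_1 - x_0) x_1, \\
b_k(x) = x_{k-1} + (\gamma_k - x_0) x_k, \quad k = 2, \ldots, K.
\end{array} \right. \]

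The first statement is the main theorem of~\cite{Simatos} (Theorem~2.1 there). As in that paper, uniqueness is understood in law.

\begin{theorem} \label{thm:main}
Assume~\eqref{eq:assumptions}. The SDE
\begin{equation} \label{eq:SDE}
\mv{A}(t) = a + \int_0^t b(\mv{A}(u)) \, \d u + \left( \int_0^t (2 A_1(u))^{1/2} \, \d B(u) \right) e_1,
\end{equation}
where $B$ is a standard Brownian motion, has a weak solution $\mv{A}$ with values in $[0,\infty)^{K+2}$, which is unique in law, and $\mv{A}_n$ converges weakly to $\mv{A}$. More precisely, these processes can be built on one probability space so that, almost surely, $\mv{A}_n \to \mv{A}$ uniformly on compact sets.
\end{theorem}

The second statement concerns the rescaled outbreak size $A_{n,K+1}(\infty)$. It involves the condition
\begin{equation} \label{eq:H}
A_0(\infty) \geq \gamma_k \ \text{ almost surely, for every } k = 2, \ldots, K.
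\end{equation}

\begin{theorem} \label{thm:outbreak}
Assume~\eqref{eq:assumptions}. Then $\mv{A}(\infty)$ exists and is finite almost surely, and~\eqref{eq:H} holds whenever $K = 1$ or $a_1 + a_2 > 0$. Under~\eqref{eq:H}, the construction of Theorem~\ref{thm:main} satisfies
\[ \sup_{t \geq 0} |\mv{A}_n(t) - \mv{A}(t)| \to 0 \quad \text{almost surely}. \]
In particular, $A_{n,K+1}(\infty)$ converges weakly to $A_{K+1}(\infty)$.
\end{theorem}

The last assertion is Theorem~2.3 of~\cite{Simatos}. It is stated there for every $a$, but its proof uses the strict form of~\eqref{eq:H}, which is derived from the positivity of $a_1$ or $a_2$. The next result shows that~\eqref{eq:H} cannot be dropped, so that Theorem~\ref{thm:outbreak} covers every $a$ for which the assertion is true.

\begin{prop} \label{prop:necessary}
If~\eqref{eq:H} fails, then the initial states can be chosen so that $\mv{A}_n(0) \to a$ while $A_{n,K+1}(\infty)$ does not converge weakly to $A_{K+1}(\infty)$.
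\end{prop}

\section{Analysis of the SDE~\eqref{eq:SDE}} \label{sec:SDE}

Given a continuous function $w : [0,\infty) \to \R$ with $w(0) = 0$, we look for continuous functions $x : [0,\infty) \to [0,\infty)^{K+2}$ such that
\begin{equation} \label{eq:TC}
x(t) = a + \int_0^t b(x(u)) \, \d u + w(c_1(t)) e_1, \quad \text{where } c_k(t) = \int_0^t x_k(u) \, \d u.
\end{equation}
Taking $s = c_1(t)$ as the time variable leads to the equation
\begin{equation} \label{eq:ODE}
y(s) = a + \int_0^s \frac{b(y(r))}{y_1(r)} \, \d r + w(s) e_1, \qquad y_1(s) > 0.
\end{equation}
This is an ODE for $y - w e_1$, whose right-hand side is continuous in time and locally Lipschitz in space on the open set where $y_1 > 0$. By the Picard--Lindel\"of theorem, it has a unique maximal solution $y$, defined on an interval $[0,\zeta)$. We set $\zeta = 0$ if $a_1 = 0$, and
\[ \theta(s) = \int_0^s \frac{\d r}{y_1(r)}, \qquad 0 \leq s \leq \zeta. \]
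Call $w$ \emph{regular} if it has the following two properties:
\begin{enumerate}[label=(R\arabic*)]
\item \label{R1} $w(s)/s \to 0$ as $s \to \infty$;
\item \label{R2} if $\zeta < \infty$, then $\gamma_1 h + w(\zeta + h) - w(\zeta) < 0$ for some arbitrarily small $h > 0$.
\end{enumerate}

\begin{lemma} \label{lemma:uniqueness}
If $w$ is regular, then~\eqref{eq:TC} has at most one solution. This solution satisfies $c_1(\infty) = \zeta$ and, for all $s, t \geq 0$,
\begin{equation} \label{eq:clock}
c_1(t) > s \iff s < \zeta \text{ and } \theta(s) < t.
\end{equation}
\end{lemma}

\begin{proof}
Let $x$ be a solution and let $T \in [0,\infty]$ be the first zero of $x_1$. On $[0,T)$ the function $c_1$ has a positive continuous derivative, and the substitution $r = c_1(u)$ shows that $x \circ c_1^{-1}$ solves~\eqref{eq:ODE} on $[0, c_1(T))$. Hence $c_1(T) \leq \zeta$, and
\[ x(t) = y(c_1(t)), \qquad \theta(c_1(t)) = t \qquad \text{for } t < T. \]
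If $c_1(T) < \zeta$, then letting $t \uparrow T$ gives $T < \infty$ and $y_1(c_1(T)) = x_1(T) = 0$, which is impossible. So $c_1(T) = \zeta$, $T = \theta(\zeta)$, and $x = y \circ \theta^{-1}$ on $[0,T)$. Thus $w$ determines $T$ and the path of $x$ up to $T$.

Suppose that $T < \infty$. Since $b_1(x) \leq \gamma_1 x_1$, we have for $t \geq T$
\[ 0 \leq x_1(t) \leq \gamma_1 (c_1(t) - \zeta) + w(c_1(t)) - w(\zeta). \]
By~\ref{R2}, the continuous non-decreasing function $c_1$ cannot go beyond $\zeta$. So after time $T$ it is constant, and $x$ is the unique solution of $x' = b(x)$ started from $x(T)$. This proves uniqueness. It also shows that $c_1$ equals $\theta^{-1}$ before $T$ and $\zeta$ afterwards, which gives the other two claims.
\end{proof}

We now take $w = W$, and let $(\Fcal_s)$ be the usual augmentation of the filtration of $W$.

\begin{lemma} \label{lemma:regular}
Almost surely, $W$ is regular.
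\end{lemma}

\begin{proof}
Whether $s < \zeta$ and $\theta(s) < t$ depends only on the restriction of $w$ to $[0,s]$. By continuous dependence in~\eqref{eq:ODE}, it is an open condition on this restriction for the uniform norm. Hence
\begin{equation} \label{eq:adapted}
\{ s < \zeta, \ \theta(s) < t \} \in \Fcal_s, \qquad s \geq 0, \ t \in [0,\infty].
\end{equation}
The case $t = \infty$ shows that $\zeta$ is a stopping time. Given $\zeta < \infty$, the process $W(\zeta + \cdot) - W(\zeta)$ is therefore a Brownian motion. A Brownian motion with linear drift takes negative values immediately, which gives~\ref{R2}. Property~\ref{R1} is the strong law of large numbers.
\end{proof}

It remains to translate~\eqref{eq:TC} into the language of SDEs. We use three textbook facts, the last two of which may require enlarging the probability space.
\begin{enumerate}
\item If $(c(t))$ is a continuous non-decreasing family of finite stopping times with $c(0) = 0$, then $W \circ c$ is a continuous $(\Fcal_{c(t)})$-local martingale with bracket $2c$ \cite[Proposition~V.1.5]{RY}.
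\item A continuous local martingale started at $0$ with bracket $\int_0^t H^2 \, \d u$, where $H \geq 0$ is continuous and adapted, equals $\int_0^t H \, \d B$ for a standard Brownian motion $B$ \cite[Theorem~3.4.2]{KS}.
\item A continuous local martingale $M$ started at $0$ equals $W(\langle M \rangle / 2)$ for a Brownian motion $W$ of variance $2$ \cite[Theorem~V.1.7]{RY}.
\end{enumerate}

\begin{lemma} \label{lemma:SDE}
A process that almost surely solves~\eqref{eq:TC} with $w = W$ is a weak solution of~\eqref{eq:SDE}. Moreover, uniqueness in law holds for~\eqref{eq:SDE}.
\end{lemma}

\begin{proof}
Let $\mv{A}$ be such a process. By~\eqref{eq:clock} and~\eqref{eq:adapted}, each $c_1(t)$ is a stopping time, and is almost surely a fixed Borel function of $W$. The path of $\mv{A}$ on $[0,t]$ is a Borel function of that of $c_1$, because $A_1 = c_1'$ and the other coordinates solve a locally Lipschitz ODE with input $A_1$. So $\mv{A}$ is adapted to $(\Fcal_{c_1(t)})$, and its law is determined by that of $W$. By (i) and (ii), $W \circ c_1 = \int (2A_1)^{1/2} \, \d B$, so $\mv{A}$ solves~\eqref{eq:SDE}.

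Conversely, by (iii), any solution of~\eqref{eq:SDE} solves~\eqref{eq:TC} with $w = W$ for some $W$. As we have just seen, this determines its law.
\end{proof}

\section{Scaling limits} \label{sec:scaling}

This section contains the proof of Theorem~\ref{thm:main}.

\subsection{Construction}

Note that $a_{n,0}(mt)/n = 1 - A_{n,0}(t)/m \in [0,1]$. For $k = 1, \ldots, K$, let
\[ c_{n,k}(t) = \int_0^t A_{n,k}(u) \, \d u, \qquad D_n(t) = \sum_{k=1}^K c_{n,k}(t), \]
and
\[ c^+_{n,k}(t) = (1+\varepsilon_{n,k}) \int_0^t \left( 1 - \frac{A_{n,0}(u)}{m} \right) A_{n,k}(u) \, \d u, \qquad c^-_{n,k}(t) = (1+\delta_{n,k}) c_{n,k}(t). \]
The process $\mv{a}_n$ can be built, jump after jump, from $2K$ independent unit-rate Poisson processes $P^\pm_{n,k}$, each of which counts one type of transition and is run at the rate of that transition~\cite[Theorem~6.4.1]{EK}. Up to time $mt$, there are then $P^+_{n,k}(m^{k+1} c^+_{n,k}(t))$ infections into stage $k$ and $P^-_{n,k}(m^{k+1} c^-_{n,k}(t))$ progressions out of stage $k$. Divided by $m^k$, these two numbers are
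\begin{equation} \label{eq:counts}
I_{n,k} = m c^+_{n,k} + W^+_{n,k} \circ c^+_{n,k} \quad \text{and} \quad J_{n,k} = m c^-_{n,k} + W^-_{n,k} \circ c^-_{n,k},
\end{equation}
where $W^\pm_{n,k}(s) = m^{-k} \big( P^\pm_{n,k}(m^{k+1} s) - m^{k+1} s \big)$. With $J_{n,0} = I_{n,K+1} = J_{n,K+1} = 0$, counting individuals gives
\begin{align}
A_{n,0} &= A_{n,0}(0) + \sum_{k=1}^K m^{k-K-1} I_{n,k}, \label{eq:A0} \\
A_{n,k} &= A_{n,k}(0) + I_{n,k} - J_{n,k} + J_{n,k-1}/m, \qquad k = 1, \ldots, K+1. \label{eq:Ak}
\end{align}

By Donsker's theorem, $m^{(k-1)/2} W^\pm_{n,k}$ converges weakly to a standard Brownian motion. By Skorokhod's representation theorem~\cite[Theorem~6.7]{Billingsley}, we may therefore choose the Poisson processes so that, almost surely and uniformly on compact sets,
\begin{equation} \label{eq:Donsker}
W^\pm_{n,1} \to W^\pm \quad \text{and} \quad W^\pm_{n,k} \to 0 \ \text{ for } k \geq 2,
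\end{equation}
where $W^+$ and $W^-$ are independent standard Brownian motions. Let $W = W^+ - W^-$.

\emph{Until the end of Section~\ref{sec:outbreak}, we fix a sample point at which~\eqref{eq:Donsker} holds and $W$ is regular.} The arguments from here on are deterministic.

\begin{lemma} \label{lemma:key}
For every $R > 0$, uniformly over the times $t \geq 0$ such that $D_n(t) \leq R$,
\begin{equation} \label{eq:key}
\mv{A}_n(t) = a + \int_0^t b(\mv{A}_n(u)) \, \d u + W(c_{n,1}(t)) e_1 + o(1).
\end{equation}
\end{lemma}

\begin{proof}
These times form an interval starting at $0$, on which all the estimates below are uniform. For large $n$ we have $0 \leq c^\pm_{n,k} \leq 2R$, so the terms $W^\pm_{n,k} \circ c^\pm_{n,k}$ are bounded. Hence
\[ I_{n,k}/m = c^+_{n,k} + o(1) \quad \text{and} \quad J_{n,k}/m = c_{n,k} + o(1). \]
By~\eqref{eq:A0}, $A_{n,0} = a_0 + c^+_{n,K} + o(1)$. In particular $A_{n,0}$ is bounded, which implies $c^+_{n,k} = c_{n,k} + o(1)$. This proves~\eqref{eq:key} for the coordinates $0$ and $K+1$. For $k = 1, \ldots, K$,
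\[ m (c^+_{n,k} - c^-_{n,k})(t) = \int_0^t \big( m(\varepsilon_{n,k} - \delta_{n,k}) - (1+\varepsilon_{n,k}) A_{n,0} \big) A_{n,k} \, \d u, \]
which equals $\int_0^t (\gamma_k - A_{n,0}) A_{n,k} \, \d u + o(1)$. Finally, by~\eqref{eq:Donsker} and the uniform continuity of $W^\pm$ on $[0,2R]$, the difference $W^+_{n,k} \circ c^+_{n,k} - W^-_{n,k} \circ c^-_{n,k}$ equals $W \circ c_{n,1} + o(1)$ if $k = 1$, and $o(1)$ otherwise. Inserting these estimates into~\eqref{eq:Ak} gives the remaining coordinates.
\end{proof}

\subsection{Convergence}

Add up the coordinates $1, \ldots, K$ of~\eqref{eq:key}, and use $A_{n,0} \geq 0$ and~\ref{R1}. This gives a constant $L$, which does not depend on $R$, such that for $n \geq n_0(R)$,
\[ D_n'(t) = \sum_{k=1}^K A_{n,k}(t) \leq L (1 + D_n(t)) \quad \text{as long as } D_n(t) \leq R. \]
At these times we thus have $1 + D_n(t) \leq e^{Lt}$. Given $t^* > 0$, take $R = e^{Lt^*}$. Then for large $n$ the function $D_n$ does not reach $R$ by time $t^*$. So~\eqref{eq:key} holds uniformly on $[0,t^*]$, and $\mv{A}_n$ is bounded there uniformly in $n$.

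The functions $\int_0^\cdot b(\mv{A}_n)$ and $c_{n,1}$ are therefore uniformly Lipschitz on compact sets. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which both converge uniformly on compact sets. By~\eqref{eq:key}, $\mv{A}_n$ then converges in the same sense, and its limit is a continuous solution of~\eqref{eq:TC} with $w = W$. By Lemma~\ref{lemma:uniqueness} there is only one such solution, which we call $\mv{A}$, so the whole sequence converges to it. By Lemma~\ref{lemma:SDE}, $\mv{A}$ solves~\eqref{eq:SDE} and is its only solution in law. Theorem~\ref{thm:main} is proved. \qed

\section{Asymptotic behavior of the outbreak size} \label{sec:outbreak}

We prove Theorem~\ref{thm:outbreak} in two steps. The first shows that $\mv{A}$ comes to rest, and the second that $\mv{A}_n$ does not start moving again later.

\subsection{First step}

The following lemma gives the first sentence of Theorem~\ref{thm:outbreak}.

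\begin{lemma} \label{lemma:rest}
Let $x$ solve~\eqref{eq:TC} with $w$ regular. Then $c_k(\infty) < \infty$ and $x_k(\infty) = 0$ for $k = 1, \ldots, K$. Moreover, $x_0(\infty) > \gamma_k$ for every $k \in \{2, \ldots, K\}$ such that $a_1 + \cdots + a_k > 0$.
\end{lemma}

\begin{proof}
Recall that $x_0 = a_0 + c_K$ and $x_{K+1} = a_{K+1} + c_K$. If $c_K(\infty) = \infty$, then eventually $x_0 \geq 2 + \max_k \gamma_k$, and from then on
\[ \sum_{k=1}^{K+1} b_k(x) = \sum_{k=1}^K (1 + \gamma_k - x_0) x_k \leq -x_1. \]
So $x_{K+1} \leq x_1 + \cdots + x_{K+1} \leq C - c_1 + w \circ c_1$ for some constant $C$. The right-hand side is bounded above by~\ref{R1}, a contradiction. Thus $c_K(\infty) < \infty$ and $x_0$ is bounded.

Suppose that $c_k(\infty) < \infty$ for some $k \in \{2, \ldots, K\}$. In the identity
\[ x_k(t) = a_k + c_{k-1}(t) - \int_0^t (x_0 - \gamma_k) x_k \, \d u, \]
the integral converges as $t \to \infty$. So $x_k$ has a limit in $[0,\infty]$, which is $0$ because $x_k$ is integrable. Letting $t \to \infty$ yields
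\begin{equation} \label{eq:balance}
a_k + c_{k-1}(\infty) \leq (x_0(\infty) - \gamma_k) \, c_k(\infty).
\end{equation}
In particular $c_{k-1}(\infty) < \infty$, and we can continue down to $c_1(\infty) < \infty$. Then $w \circ c_1$ converges, and the same reasoning gives $x_1(\infty) = 0$.

Finally, when the left-hand side of~\eqref{eq:balance} is positive, so are $x_0(\infty) - \gamma_k$ and $c_k(\infty)$. Since $a_1 > 0$ implies $c_1(\infty) > 0$, the last claim follows by induction on $k$.
\end{proof}

\subsection{Second step}

Assume~\eqref{eq:H}, so that we may take $g_k = A_0(\infty) - \gamma_k \geq 0$ for $k = 2, \ldots, K$ at our sample point. Let $c_k(t) = \int_0^t A_k \, \d u$. Choose $s_n \to \infty$ slowly enough that $\mv{A}_n - \mv{A}$ and each $c_{n,k} - c_k$ tend to $0$ uniformly on $[0,s_n]$. By Lemmas~\ref{lemma:uniqueness} and~\ref{lemma:rest}, $\mv{A}_n(s_n) \to \mv{A}(\infty)$ and $c_{n,1}(s_n) \to \zeta < \infty$. Dropping the index $n$ from $d_k$, define
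\[ d_k(t) = \int_{s_n}^t A_{n,k}(u) \, \d u \quad \text{and} \quad \Tcal_n = \{ t \geq s_n : d_1(t) + \cdots + d_K(t) \leq 1 \}. \]
From now on, $o(1)$ is uniform over the interval $\Tcal_n$. On this interval $D_n$ is bounded uniformly in $n$, so Lemma~\ref{lemma:key} applies. Subtracting~\eqref{eq:key} at time $s_n$ from~\eqref{eq:key} at time $t$, we get
\begin{align}
A_{n,k}(t) &= A_k(\infty) + d_K(t) + o(1), && k = 0, K+1, \label{eq:tail-0} \\
A_{n,1}(t) &\leq \gamma_1 d_1(t) + W(\zeta + d_1(t)) - W(\zeta) + o(1), \label{eq:tail-1} \\
A_{n,k}(t) &= d_{k-1}(t) - \int_{s_n}^t (g_k + d_K) A_{n,k} \, \d u + o(1), && k = 2, \ldots, K, \label{eq:tail-k}
\end{align}
where~\eqref{eq:tail-0} was used to obtain~\eqref{eq:tail-k}.

It is enough to prove that $d_k = o(1)$ for $k = 1, \ldots, K$. Indeed, by continuity this forces $\Tcal_n = [s_n, \infty)$ for large $n$. The three displays then give $\mv{A}_n = \mv{A}(\infty) + o(1)$ on $[s_n,\infty)$, which is what remains to be shown.

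Let $h$ be as in~\ref{R2}. Since $A_{n,1} \geq 0$, \eqref{eq:tail-1} shows that for large $n$ the function $d_1$ does not reach $h$ on $\Tcal_n$. As $h$ can be taken arbitrarily small, $d_1 = o(1)$, and then $A_{n,1} = o(1)$. Next, \eqref{eq:tail-k} and $A_{n,k} \geq 0$ give
\[ g_k d_k \leq d_{k-1} + o(1). \]
If all the $g_k$ are positive, which is the case when $K = 1$ or $a_1 + a_2 > 0$, the proof is complete by induction on $k$.

There remains the boundary case where some $g_k$ vanish. We first show by induction that $A_{n,k} = o(1)$ for $k = 2, \ldots, K$. By~\eqref{eq:tail-k},
\[ A_{n,k}(t) \leq A_{n,k}(s) + \int_s^t A_{n,k-1} \, \d u + o(1) \quad \text{for } s \leq t \text{ in } \Tcal_n. \]
Fix $\ell > 0$. There is $s \in \Tcal_n \cap [t - \ell, t]$ with $A_{n,k}(s) \leq 1/\ell + o(1)$: take $s = s_n$ if $t - \ell \leq s_n$, and otherwise use $d_k(t) \leq 1$. So $A_{n,k-1} = o(1)$ implies $A_{n,k} \leq 1/\ell + o(1)$, and $\ell$ is arbitrary. Equation~\eqref{eq:tail-k} now reads
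\[ d_{k-1}(t) = \int_{s_n}^t (g_k + d_K) \, d_k' \, \d u + o(1), \qquad k = 2, \ldots, K. \]
Since $d_K \leq 1$, this gives $d_{k-1} \leq (g_k + 1) d_k + o(1)$, and hence $d_k \leq C d_K + o(1)$ for all $k$, with $C = \prod_{j=2}^K (g_j + 1)$. Inserting this bound in the integral, we obtain
\[ d_{k-1} \geq \frac{d_k^2}{2C} + o(1). \]
Again $d_k = o(1)$ follows by induction on $k$, and Theorem~\ref{thm:outbreak} is proved. \qed

\section{Other initial conditions} \label{sec:other}

\subsection{Proof of Proposition~\ref{prop:necessary}}

If~\eqref{eq:H} fails, then $a_1 = 0$ by Lemma~\ref{lemma:rest}. So $\zeta = 0$, $\mv{A}$ is the deterministic solution of $x' = b(x)$, and $A_0(\infty) < \gamma_k$ for some $k \in \{2, \ldots, K\}$. Conservation of the population gives $a_0 = a_{K+1}$, so that also $A_{K+1}(\infty) < \gamma_k$.

For $i \geq 1$, modify the initial state by moving $\lfloor m^k / i \rfloor$ susceptible individuals to stage $k$. The rescaled initial state now converges to $a + e_k/i$. The corresponding limit process is again deterministic, and by Lemma~\ref{lemma:rest} its coordinate $0$ exceeds $\gamma_k$ at some finite time. Since $A_{n,0}$ is non-decreasing and $A_{n,K+1}(\infty) = A_{n,0}(\infty)$, Theorem~\ref{thm:main} shows that $A_{n,K+1}(\infty) > \gamma_k$ with probability tending to one. This remains true if $i = i_n \to \infty$ slowly enough, and then $\mv{A}_n(0) \to a$. \qed

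\medskip

The simplest instance is $K = 2$, $\gamma_2 > 0$ and $a = 0$. The limit process is then identically zero, but a seed in stage $2$ that is invisible on the scale $m^2$ can start an outbreak of order $m^3$.

\subsection{Small and large initial conditions}

Propositions~2.4 and~2.5 of~\cite{Simatos} treat two further regimes, to which Section~\ref{sec:scaling} also applies. In both, time is sped up by $\tau_n$, stage $k$ is measured in units of $\alpha_{n,k} = \tau_n^{k-1} \alpha_{n,1}$, the quantity $n - a_{n,0}$ is measured in units of $\alpha_{n,K+1}$, and $\tau_n(\varepsilon_{n,k} - \delta_{n,k}) \to \gamma_k$. Let $\kappa_n = \tau_n \alpha_{n,K+1}/n$ and
\[ W^\pm_{n,k}(s) = \big( P^\pm_{n,k}(\tau_n \alpha_{n,k} s) - \tau_n \alpha_{n,k} s \big) / \alpha_{n,k}. \]
Then~\eqref{eq:counts}--\eqref{eq:Ak} hold with $\tau_n$ in place of $m$, and with the factor $1 - \kappa_n A_{n,0}/\tau_n$ in the definition of $c^+_{n,k}$.

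In the large regime, $n^{1/(K+2)} \ll \alpha_{n,1} \ll n$ and $\kappa_n = 1$. Here $\tau_n / \alpha_{n,1} \to 0$, so Lemma~\ref{lemma:key} holds with $W = 0$, and the limit is the unique solution of $x' = b(x)$.

In the small regime, $1 \ll \alpha_{n,1} = \tau_n \ll n^{1/(K+2)}$. Here $\kappa_n \to 0$, so Lemma~\ref{lemma:key} holds with the terms $-x_0 x_k$ removed from $b$. Section~\ref{sec:SDE} only used that $b$ is locally Lipschitz and that $b_1(x) \leq \gamma_1 x_1$ on $[0,\infty)^{K+2}$. The limit is therefore the solution of~\eqref{eq:SDE} with this linear drift.

\end{document}
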